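\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ht}{\mathbf{H}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gp}{\mathrm{Gp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Haus}{\mathrm{Haus}}
\newcommand{\tf}{\mathrm{tf}}
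\newcommand{\ct}{\mathrm{ct}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title[Higher fundamental groups of semisimple groups]{Higher fundamental groups of\\ semisimple groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the higher fundamental groups that categorical Galois theory attaches to topological groups. For a simply connected semisimple group over a local field of characteristic zero, we show that, modulo torsion, they are discrete and isomorphic to the homology of the subgroup of points with algebraic coordinates. For $\SL_N(\R)$ and $\SL_N(\C)$ in the stable range this holds integrally. Degree one gives back Moore's theorem on continuous symbols. In degree two we find $\pi_2(\SL_2(\C))\cong K_3(\Qbar)$, and the rigidity conjecture for $K_3$ becomes the statement that a certain commutator subgroup is closed.
\end{abstract}

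\maketitle

\section{Introduction}

Categorical Galois theory attaches fundamental groups to the objects of a category equipped with a suitable reflection \cite{Jan}. Duckerts-Antoine \cite{DA} constructed these groups in all degrees, in a setting which contains the category of topological groups, and proposed them as the appropriate notion of homology there. He described them by Hopf formulae in which commutator subgroups are replaced by their closures (see \cite{DEG} for degree one). In a semi-abelian variety one knows what such groups measure, since they agree with the usual derived functors \cite{EGV,AV}. For a non-discrete topological group, however, the formulae involve closures inside iterated free topological groups, and to our knowledge they have not been evaluated beyond degree one. We evaluate them here, in all degrees, for semisimple groups over local fields.

Degree one already suggests the answer. Write a locally compact group $G$ as $P/R$, with $P$ the free topological group on the space $G$. With respect to the reflection of $\Gp(\Top)$ onto the category $\Ab(\Haus)$ of Hausdorff abelian groups, one has
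\[
\pi_1(G)\cong\frac{[P,P]\cap R}{\overline{[R,P]}}.
\]
If the closure is omitted, this is the second homology of the abstract group $G$. For $G=\SL_N(F)$, with $F$ a local field of characteristic zero and $N\geq 3$, that homology group is the uncountable group $K_2(F)$. Continuity makes almost all of it disappear. By a theorem of Moore \cite{Moore}, \cite[Appendix]{MilnorK}, the universal continuous symbol takes its values in the finite group $\mu(F)$ of roots of unity, or in the trivial group if $F=\C$. These small groups have a uniform description: they are the groups $K_2(k)$, where
\[
k=\{x\in F\mid x\text{ is algebraic over }\Q\}.
\]

This description is the one that persists in higher degrees. For a simply connected semisimple $k$-group $\G$, our main result (Theorem \ref{main}) is the formula
\begin{equation}\label{formula}
\pi_n(\G(F))\cong H_{n+1}(\G(k),\Z),
\end{equation}
in which the right-hand side is the homology of an abstract countable group and carries the \emph{discrete} topology. We prove it
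\begin{itemize}
\item modulo torsion, for every $\G$, every $F$ and every $n\geq 1$;
\item integrally, for $\SL_N(\R)$ and $\SL_N(\C)$ with $N\geq n+2$;
\item for $\SL_N$ over a $p$-adic field with $N\geq n+2$, modulo $p$-torsion for all $n$ and integrally for $n\leq 2$;
\item integrally, for every complex group which satisfies the Friedlander--Milnor conjecture.
\end{itemize}
To work modulo torsion means to replace $\Ab(\Haus)$ by its subcategory of torsion-free groups, and the right-hand side of \eqref{formula} by its torsion-free quotient.

The higher fundamental groups are therefore arithmetic invariants. They are not homotopy groups, and they are not dual to continuous or measurable cohomology with coefficients in the circle. For instance
\[
\pi_2(\SL_2(\C))\cong K_3(\Qbar)\cong \Q/\Z\oplus\Q^{(\N)},
\]
and $\pi_n(\SU(2))$ has infinite rank whenever $n\equiv 2\pmod 3$. The last section determines the ranks for all semisimple Lie groups with finite centre. It also shows that the rigidity conjecture $K_3^{\mathrm{ind}}(\C)=K_3(\Qbar)$ holds if and only if the closure may be omitted from the Hopf formula for $\pi_2(\SL_2(\C))$.

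The proof has two parts. We first show that, for any second countable locally compact group $G$, the Hopf formula puts on $H_{n+1}(G,\Z)$ the same topology as the bar complex of free abelian topological groups. This topology can be read off from the homology of a bounded ultrapower of $G$. When $G=\G(F)$, the ultrapower is the group of points of $\G$ in a valuation ring. Resolution of singularities then shows that every convergent sequence of homology classes lies, along an ultrafilter, in a smooth algebraic family. In the second part we prove that the members of such a family with algebraic parameter are locally all equal.

Several ingredients are borrowed. The use of a dense subfield comes from the classical treatment of continuous symbols \cite{MilnorK}, and the specialisation of classes at rational points from Suslin \cite{Sus83}. That characteristic classes of flat bundles are constant in families is due to Cheeger and Simons \cite{CS}. Its combination with Borel's computations \cite{Bor74} is the familiar evidence for the rigidity conjecture \cite{Sus86,Dup}. The main arithmetic input is the theorem of Borel and Yang \cite{BY}, and for torsion we use the rigidity theorems of Suslin and Gabber \cite{Sus84,Gab}. Our contribution is the description of the topology, and the resulting determination of the whole Hausdorff quotient. We prove neither the rigidity conjecture nor the Friedlander--Milnor conjecture, and we do not obtain \eqref{formula} integrally for an arbitrary $\G$.

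\tableofcontents

\section{Homology of topological groups}

Throughout, $n\geq 1$ and $m=n+1$. We write $H_m(G)$ for the integral homology of the abstract group underlying $G$, even when $G$ carries a topology.

\subsection{Hopf formulae}

\paragraph{Galois structures} As in \cite[Section 4.2]{DA}, the extensions of topological groups are the open surjections, and projectivity refers to the homomorphisms which have a continuous section. Let $\Sigma$ be a set of primes. An element of an abelian group is \emph{$\Sigma$-torsion} if its order is a product of primes in $\Sigma$. These elements form a subgroup, denoted by $\bt_\Sigma$. Let $\Ys_\Sigma$ be the category of Hausdorff abelian groups with $\bt_\Sigma=0$. The reflector $\Ab(\Top)\to\Ys_\Sigma$ divides by the smallest closed subgroup whose quotient has no $\Sigma$-torsion. It is additive, so the refined Hopf formulae of \cite[Section 3.4]{DA} apply to the composite
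\[
\Gp(\Top)\longrightarrow\Ab(\Top)\longrightarrow\Ys_\Sigma .
\]
We denote the resulting fundamental group functors by $\pi_n^\Sigma$. For $\Sigma=\emptyset$ they are the functors $\pi_n$ of \cite[Section 4.2]{DA}. When $\Sigma$ contains all primes we write $\pi_n^{\tf}$.

\paragraph{Presentations} An \emph{$n$-fold extension} of groups is a commutative cube $P=(P_S)_{S\subseteq n}$ in which $P_S\to\lim_{T\subsetneq S}P_T$ is surjective for every $S\neq\emptyset$. It is a \emph{free presentation} of $P_\emptyset$ if $P_S$ is free for every $S\neq\emptyset$. Let $p_0,\dots,p_{n-1}$ be the edges starting at $P_n$, and put $\Ker^n(P)=\bigcap_j\Ker(p_j)$ and
\[
N(P)=[P_n,P_n]\cap\Ker^n(P),\qquad
D(P)=\prod_{I\subseteq n}\Big[\bigcap_{j\in I}\Ker(p_j),\bigcap_{j\notin I}\Ker(p_j)\Big].
\]
For a free presentation $P$, the Brown--Ellis formula \cite{BE,DIP,EGV} provides a surjection
\[
q\colon N(P)\to H_m(P_\emptyset)
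\]
with kernel $D(P)$, natural with respect to morphisms of free presentations.

\paragraph{Free topological groups} By a \emph{$k_\omega$-space} we mean a Hausdorff space $X$ which is the topological colimit of an increasing sequence of compact metrisable subspaces $X_r$. Every compact subset of $X$ lies in some $X_r$, and every sequentially closed subset is closed. Second countable locally compact spaces are $k_\omega$-spaces, and so are finite limits of $k_\omega$-spaces.

The free topological group $\Fr(X)$ and the free abelian topological group $\Z[X]$ on such a space are algebraically free and free abelian on $X$. They are again $k_\omega$-spaces, with respect to the sets of words of length at most $r$ in elements of $X_r$ \cite{MMO}.

Let $G$ be a topological group which is a $k_\omega$-space. Its \emph{canonical presentation} is defined inductively by
\[
P_\emptyset=G,\qquad P_S=\Fr\Big(\lim_{T\subsetneq S}P_T\Big).
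\]
It consists of $k_\omega$-spaces, and its comparison maps have continuous sections. It is thus a projective presentation in the sense of \cite{DA}, and also a free presentation of the abstract group $G$. We write $\Ht_m(G)$ for the group $H_m(G)$ with the quotient topology defined by $q\colon N(P)\to H_m(G)$.

\begin{proposition}\label{reflection}
The topological group $\pi_n^\Sigma(G)$ is the reflection of $\Ht_m(G)$ into $\Ys_\Sigma$. In particular $\pi_n(G)\cong\Ht_m(G)/\overline{\{0\}}$.
\end{proposition}

\begin{proof}
By \cite[Section 3.4]{DA}, $\pi_n^\Sigma(G)$ is the quotient of $[P_n,P_n]'\cap\Ker^n(P)$ by $D(P)'$. Here the prime denotes the smallest larger closed subgroup whose quotient has no $\Sigma$-torsion, taken in $P_n$ and in $\Ker^n(P)$ respectively.

The group $P_n/[P_n,P_n]$ has the form $\Z[X]$, so it is Hausdorff and torsion-free. Hence the numerator is $N(P)$. For the same reason $N(P)$ is closed in $\Ker^n(P)$ with torsion-free quotient. It follows that $D(P)'$ lies in $N(P)$, and may equally well be computed in $N(P)$.
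\end{proof}

\subsection{Sequences of homology classes}

\paragraph{Bounded ultrapowers} Fix a non-principal ultrafilter $\omega$ on $\N$. The expression ``almost all'' refers to $\omega$. For a $k_\omega$-space $X$ and $U\in\omega$, let $b_UX$ be the set of families $(x_i)_{i\in U}$ contained in a compact subset of $X$. Put $bX=b_\N X$ and
\[
X^\flat=\varinjlim_{U\in\omega}b_UX .
\]
The limit along $\omega$ is a natural map $\lim\colon X^\flat\to X$. The functors $b$ and $(-)^\flat$ preserve finite limits. They therefore carry topological groups to groups and topological rings to rings.

\begin{lemma}\label{free}
The groups $\Fr(X)^\flat$ and $\Z[X]^\flat$ are the free group and the free abelian group on the set $X^\flat$.
\end{lemma}

\begin{proof}
An element of $\Fr(X)^\flat$ is a sequence of words of length at most $r$ in elements of $X_r$, for some $r$. Almost all of these words have the same length and the same exponents, so the sequence is a word in elements of $X^\flat$. A non-empty reduced word in elements of $X^\flat$ is reduced for almost all indices, hence is not trivial. The abelian case is the same.
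\end{proof}

\paragraph{Components and limits} Homology commutes with filtered colimits, so a class $\xi\in H_m(G^\flat)$ comes from some $H_m(b_UG)$. Evaluation at $i\in U$ gives \emph{components} $\xi_i\in H_m(G)$, and two choices give the same components for almost all $i$. Since $b_UG$ is a direct factor of $bG$, one can always take $U=\N$. The \emph{limit} $\xi_\infty\in H_m(G)$ is the image of $\xi$ under $\lim\colon G^\flat\to G$.

\begin{proposition}\label{criterion}
A subset $C$ of $\Ht_m(G)$ is closed if and only if it contains $\xi_\infty$ for every $\xi\in H_m(G^\flat)$ such that $\xi_i\in C$ for almost all $i$.
\end{proposition}

\begin{proof}
Let $P$ be the canonical presentation. Its comparison maps have continuous sections, so $bP$ and $P^\flat$ are $n$-fold extensions. By Lemma \ref{free}, $P^\flat$ is a free presentation of $G^\flat$. The same lemma, applied to the kernel of $\Fr(X)\to\Z[X]$, shows that $N(P^\flat)=N(P)^\flat$. We obtain a surjection $q^\flat\colon N(P)^\flat\to H_m(G^\flat)$. We claim that, for $x=(x_i)$ and $\xi=q^\flat(x)$,
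\begin{equation}\label{compatible}
\xi_\infty=q(\lim x)\qquad\text{and}\qquad \xi_i=q(x_i)\ \text{ for almost all }i.
\end{equation}

The first equality is naturality with respect to $\lim\colon P^\flat\to P$. For the second, choose a free presentation $Q$ of $bG$ and lift the identity of $bG$ to a morphism $\varphi\colon Q\to bP$. Lift $\xi$ to $H_m(bG)$, represent the lift by $w\in N(Q)$, and write $\varphi(w)=(w_i)$. Composing $\varphi$ with $bP\to P^\flat$ and with the evaluations $bP\to P$ gives morphisms of free presentations. Hence $q^\flat(\varphi(w))=\xi$, and $q(w_i)=\xi_i$ for almost all $i$. In particular $x^{-1}\varphi(w)$ belongs to $D(P^\flat)$, so it is a finite product of commutators of the prescribed kind and their inverses. Thus $x_i^{-1}w_i\in D(P)$ for almost all $i$, which proves \eqref{compatible}.

If $q^{-1}(C)$ is closed, it contains the limit of any $x\in N(P)^\flat$ whose terms almost all lie in it. As $q^\flat$ is surjective, \eqref{compatible} gives the stated condition. Conversely, that condition and \eqref{compatible} show that $q^{-1}(C)$ is sequentially closed in the $k_\omega$-space $N(P)$. It is therefore closed.
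\end{proof}

\paragraph{The bar complex} The bar complex $\Z[G^\bullet]$ is a complex of topological groups. Let $Z_m(G)\subseteq\Z[G^m]$ be its closed subgroup of cycles and $B_m(G)$ the subgroup of boundaries. By Lemma \ref{free}, $\Z[G^\bullet]^\flat$ is the bar complex of $G^\flat$. So $Z_m(G)^\flat$ maps onto $H_m(G^\flat)$, and the analogue of \eqref{compatible} holds by the definition of components. The last paragraph of the preceding proof now shows that the closed subsets of $Z_m(G)/B_m(G)$ obey the same criterion. This gives the following result.

\begin{theorem}\label{bar}
Let $G$ be a topological group which is a $k_\omega$-space, for instance a second countable locally compact group. There are isomorphisms of topological groups
\[
\Ht_{n+1}(G)\cong Z_{n+1}(G)/B_{n+1}(G),\qquad
\pi_n(G)\cong Z_{n+1}(G)/\overline{B_{n+1}(G)}.
\]
\end{theorem}

\section{Fundamental groups of algebraic groups}

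From now on $F$ is $\R$, $\C$ or a finite extension of $\Q_p$, and $k$ is the algebraic closure of $\Q$ in $F$. It is a dense subfield of $F$. A \emph{smooth algebra} is a finitely generated smooth commutative $k$-algebra. Let $\G$ be a linear algebraic group over $k$.

\subsection{Algebraic families}

Let $A$ be a smooth algebra, $X=\Spec A$ and $\eta\in H_m(\G(A))$. A point $t\in X(F)$ gives a class $\eta_t\in H_m(\G(F))$, and a point $y\in X(k)$ gives a class $\eta_y\in H_m(\G(k))$. We regard $\eta$ as a family of classes with parameter space $X$.

An \'etale morphism of smooth $k$-schemes induces a local homeomorphism on $F$-points. Moreover, an $F$-point lying above a $k$-point is itself a $k$-point, because $k$ is algebraically closed in $F$. Using \'etale coordinates, one sees that \emph{$X(k)$ is dense in $X(F)$}.

By generic smoothness, $F$ is the directed union of its smooth subalgebras, and each of them has a $k$-point by density. The functor $H_m(\G(-))$ commutes with filtered colimits. Consequently every class in $H_m(\G(F))$ has the form $\eta_t$, and
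\begin{equation}\label{injective}
H_m(\G(k))\to H_m(\G(F))\quad\text{is injective.}
\end{equation}
The same argument shows that $K_j(k)\to K_j(F)$ is injective.

\begin{lemma}\label{uniformisation}
For every $\xi\in H_m(\G(F)^\flat)$ there are a family $(X,\eta)$ and points $t_i\in X(F)$, converging along $\omega$ to a point $t$, such that $\xi_\infty=\eta_t$ and $\xi_i=\eta_{t_i}$ for almost all $i$.
\end{lemma}

\begin{proof}
Since $\G$ is affine of finite type, $\G(F)^\flat=\G(F^\flat)$. The ring $F^\flat$ is a valuation ring of the ultrapower of $F$: for any non-zero element $x$ of the ultrapower, either $|x_i|\leq1$ or $|x_i^{-1}|\leq 1$ for almost all $i$.

The class $\xi$ comes from $H_m(\G(A_0))$ for some finitely generated $k$-subalgebra $A_0$ of $F^\flat$. Choose a proper birational morphism $Y\to\Spec A_0$ with $Y$ smooth \cite{Hir}. By the valuative criterion, $\Spec F^\flat\to\Spec A_0$ lifts to $Y$. As $F^\flat$ is local, the lift factors through an affine open subset $X=\Spec A$. Hence $\xi$ is the image of some $\eta\in H_m(\G(A))$ under a homomorphism $A\to F^\flat$.

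Since $A$ is finitely presented, this homomorphism lifts to some $b_UF$. Its components are the points $t_i$, and its composite with $\lim$ is $t$.
\end{proof}

\begin{definition}
The group $\G$ is \emph{$\Sigma$-rigid in degree $m$} if, for every family $(X,\eta)$ of classes of degree $m$ and every $t\in X(F)$, there is a neighbourhood $V$ of $t$ such that $\eta_y-\eta_{y'}$ is $\Sigma$-torsion for all $y,y'\in V\cap X(k)$.
\end{definition}

Note that $\emptyset$-rigidity implies $\Sigma$-rigidity for every $\Sigma$.

\begin{proposition}\label{formal}
Suppose that $\G$ is $\Sigma$-rigid in degree $m$, and give $M=H_m(\G(k))/\bt_\Sigma$ the discrete topology. Then the inclusion $k\subseteq F$ induces an isomorphism of topological groups $M\cong\pi_n^\Sigma(\G(F))$.
\end{proposition}

\begin{proof}
Let $(X,\eta)$ be a family. By rigidity and density, the map $X(k)\to M$ induced by $y\mapsto\eta_y$ extends uniquely to a locally constant map $r_\eta\colon X(F)\to M$. By uniqueness, $r_\eta$ is additive in $\eta$, and $r_{f^*\eta}=r_\eta\circ f$ for every morphism $f\colon X'\to X$ of smooth affine $k$-schemes. Passing to the colimit over the smooth subalgebras of $F$, we obtain a homomorphism $r\colon H_m(\G(F))\to M$. Every point $A\to F$ factors through a smooth subalgebra, so
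\begin{equation}\label{rformula}
r(\eta_t)=r_\eta(t)\qquad\text{for all $X$, $\eta$ and $t$.}
\end{equation}
On $H_m(\G(k))$, the map $r$ is the projection.

Let $\xi\in H_m(\G(F)^\flat)$. Lemma \ref{uniformisation} and \eqref{rformula} give
\begin{equation}\label{rconstant}
r(\xi_i)=r(\xi_\infty)\qquad\text{for almost all }i.
\end{equation}
By Proposition \ref{criterion}, the inverse image under $r$ of any subset of $M$ is closed. So $r$ is continuous. By Proposition \ref{reflection}, it induces a continuous retraction of the homomorphism $M\to\pi_n^\Sigma(\G(F))$.

It remains to show that this homomorphism is surjective. Consider a class $\eta_t$. Take $V$ as in the definition and points $y_i\in V\cap X(k)$ converging to $t$. They define a homomorphism $A\to F^\flat$. Let $\zeta\in H_m(\G(F)^\flat)$ be the image of $\eta$ minus the constant class $\eta_{y_0}$. Then
\begin{equation}\label{zeta}
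\zeta_i=\eta_{y_i}-\eta_{y_0}\in\bt_\Sigma,\qquad \zeta_\infty=\eta_t-\eta_{y_0}.
\end{equation}
The kernel of $\Ht_m(\G(F))\to\pi_n^\Sigma(\G(F))$ is closed and contains $\bt_\Sigma$. By Proposition \ref{criterion} it contains $\zeta_\infty$. Thus $\eta_t$ and $\eta_{y_0}$ have the same image.
\end{proof}

\subsection{Rigidity modulo torsion}

From now on $\G$ is semisimple and simply connected as an algebraic group. We write $H^*_\ct$ for continuous cohomology with real coefficients.

\begin{theorem}[{\cite[Theorem 2.1]{BY}}]\label{BorelYang}
Let $\G_L$ be a simply connected semisimple group over a number field $L$. Then restriction is an isomorphism
\[
H^*_\ct(\G_L(L\otimes_\Q\R))\longrightarrow H^*(\G_L(L),\R).
\]
\end{theorem}

Borel and Yang state this for absolutely almost simple groups. The general case follows by restriction of scalars and the K\"unneth formula. Recall also that $\G_L(L\otimes\R)$ is a connected semisimple Lie group with finite centre.

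A family of homomorphisms $\rho_s\colon\Delta\to G$, $s\in[0,1]$, from an abstract group to a Lie group is \emph{smooth} if $s\mapsto\rho_s(\delta)$ is smooth for every $\delta\in\Delta$. The next lemma is classical, and we include a proof.

\begin{lemma}\label{deformation}
Let $G$ be a connected semisimple Lie group with finite centre, and $\rho_s\colon\Delta\to G$ a smooth family. Then $\rho_s^*\colon H^m_\ct(G)\to H^m(\Delta,\R)$ does not depend on $s$.
\end{lemma}

\begin{proof}
Represent a class by a smooth cocycle $c\colon G^m\to\R$. Its differential $dc$ is a smooth cocycle on the tangent group $TG=\mathfrak g\rtimes G$. For each $s$, the velocity $\dot\rho_s\colon\Delta\to TG$ is a homomorphism, and $\frac{d}{ds}\rho_s^*c=\dot\rho_s^{\,*}(dc)$. It is therefore enough to show that $dc$ is a coboundary.

Let $\mathfrak u$ be the Lie algebra of a maximal compact subgroup of $G$. The van Est isomorphism \cite[Chapter IX]{BW} gives
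\[
H^m_\ct(TG)\cong H^m(\mathfrak g\rtimes\mathfrak g,\mathfrak u;\R)=\bigoplus_a H^{m-a}(\mathfrak g,\mathfrak u;\Lambda^a\mathfrak g^*).
\]
Multiplication of tangent vectors by $2$ is an automorphism of $TG$. It acts by $2^a$ on the summand of index $a$, and it multiplies $dc$ by $2$. Hence the class of $dc$ lies in $H^{m-1}(\mathfrak g,\mathfrak u;\mathfrak g^*)$. This group vanishes by Wigner's lemma \cite[I.4]{BW}, since the finite-dimensional module $\mathfrak g^*$ has no trivial constituent.
\end{proof}

\begin{lemma}\label{places}
Every number field $L\subseteq k$ is contained in a number field $L'\subseteq k$ with the following property. If $F\neq\R$, then $L'$ has no real embedding. If $F=\R$, then every real embedding of $L'$ restricts to the inclusion on $L$.
\end{lemma}

\begin{proof}
If $F=\C$, adjoin $\sqrt{-1}$. If $F$ is $p$-adic, adjoin $\sqrt{1-p^3}\in\Q_p$. If $F=\R$, choose for each real embedding $\sigma$ of $L$ other than the inclusion an element $a_\sigma\in L$ with $a_\sigma>0>\sigma(a_\sigma)$, and adjoin all the $\sqrt{a_\sigma}$.
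\end{proof}

\begin{proposition}\label{rational}
The group $\G$ is $\Sigma$-rigid in every degree $m\geq2$ when $\Sigma$ is the set of all primes.
\end{proposition}

\begin{proof}
Let $(X,\eta)$ be a family and $t\in X(F)$. We may assume that $X$ is connected. It has a $k$-point, so it is geometrically connected. Let $V$ be the connected component of $t$ in $X(\R)$ if $F=\R$, and let $V=X(F)$ otherwise.

Take $y,y'\in V\cap X(k)$. Choose a number field $L\subseteq k$ over which $\G$, $X$, $\eta$, $y$ and $y'$ are all defined. We keep these names for their models over $L$, and write $A_L$ for the coordinate ring of $X$ over $L$. Let $L'$ be as in Lemma \ref{places}, and consider the manifold
\[
X(L'\otimes\R)=\prod_{v\mid\infty}X(L'_v).
\]
The factors at complex places are connected. A real place occurs only if $F=\R$. The corresponding factor is then our original manifold $X(\R)$, in which $y$ and $y'$ both lie in $V$. So a smooth path joins $y$ to $y'$ in $X(L'\otimes\R)$.

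This path induces a smooth family of homomorphisms $\G(A_L)\to\G(L'\otimes\R)$. By Lemma \ref{deformation}, every continuous class of $\G(L'\otimes\R)$ takes the same value on $\eta_y$ and $\eta_{y'}$. By Theorem \ref{BorelYang}, $\eta_y-\eta_{y'}$ vanishes in $H_m(\G(L'),\R)$. It is therefore a torsion element of $H_m(\G(k))$.
\end{proof}

\subsection{Torsion (archimedean case)}

\paragraph{Lie groups made discrete} Let $G$ be a connected Lie group and $BG$ its topological classifying space. The \emph{Friedlander--Milnor conjecture} for $G$ \cite{Mil83} asserts that $H_*(G,\Z/e)\to H_*(BG,\Z/e)$ is bijective for all $e\geq1$. The same then holds with coefficients in $\Q/\Z$. Suslin \cite{Sus84} proved this statement for the stable groups $\SL(\R)$ and $\SL(\C)$.

\paragraph{Secondary classes} We use the following result of Cheeger and Simons \cite[Sections 2 and 8]{CS}. Suppose that the real image of $u\in H^{2d}(BG,\Z)$ is the Chern--Weil class of an invariant polynomial $\Phi$ of degree $d$ on $\mathfrak g$. Then there is a class $\hat u\in H^{2d-1}(G,\R/\Z)$ of the abstract group $G$ whose Bockstein is, up to sign, the restriction of $u$. If $d\geq2$, then $\rho_s^*\hat u$ is constant in every smooth family $\rho_s$. Indeed, its variation is a multiple of $\int\Phi(\dot\theta_s\wedge\Omega_s^{d-1})\,ds$, and the curvature $\Omega_s$ of the flat connection $\theta_s$ is zero.

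\begin{proposition}\label{archimedean}
Let $F$ be $\R$ or $\C$ and let $G=\G(F)$. Suppose that
\begin{enumerate}
\item $H_{m+1}(G,\Q/\Z)\to H_{m+1}(BG,\Q/\Z)$ is injective;
\item $H^{m+1}(BG,\R)$ is contained in the image of the Chern--Weil homomorphism of $G$.
\end{enumerate}
Then $\G$ is $\emptyset$-rigid in degree $m$.
\end{proposition}

\begin{proof}
Take $X$, $\eta$, $V$, $y$ and $y'$ as in the proof of Proposition \ref{rational}. The set $V$ is now a connected manifold, so a path from $y$ to $y'$ gives a smooth family $\G(A)\to G$. Let $\tau$ be the image of $\eta_y-\eta_{y'}$ in $H_m(G)$. By \eqref{injective} it suffices to prove that $\tau=0$. We already know that $\tau$ is torsion, so it is the Bockstein of some $w\in H_{m+1}(G,\Q/\Z)$.

Let $u\in H^{m+1}(BG,\Z)$. We claim that its restriction to the abstract group $G$ is, up to sign, the Bockstein of a class $\hat u\in H^m(G,\R/\Z)$ with $\hat u(\tau)=0$. If $m+1=2d$, then $d\geq2$, and by (2) we may take the Cheeger--Simons class. If $m+1$ is odd, then $u$ is torsion by (2), so it is the Bockstein of a class in $H^m(BG,\R/\Z)$. The restriction of that class vanishes on $\tau$, because the two maps $B\G(A)\to BG$ given by $y$ and $y'$ are homotopic.

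The two Bocksteins are adjoint, so $u(w)=\pm\hat u(\tau)=0$ for every $u$. Since $BG$ is of finite type,
\[
H_{m+1}(BG,\Q/\Z)\cong\mathrm{Hom}(H^{m+1}(BG,\Z),\Q/\Z).
\]
Hence $w$ has zero image in this group. By (1), $w=0$, and so $\tau=0$.
\end{proof}

Condition (2) always holds when $F=\C$: an invariant polynomial on a compact form extends holomorphically to $\mathfrak g$, and one takes its real part. It also holds for $\SL_N(\R)$ with $N$ odd, since the real cohomology of the classifying space is then generated by Pontryagin classes.

\paragraph{Stability} By a theorem of Hutchinson and Tao \cite{HT}, for any field $L$ of characteristic zero,
\begin{equation}\label{stability}
H_j(\SL_N(L))\to H_j(\SL(L))\quad\text{is bijective for }N\geq j+1.
\end{equation}

\begin{corollary}\label{SLarch}
Let $F$ be $\R$ or $\C$. If $H_m(\SL_N(k))\to H_m(\SL(k))$ is injective, in particular if $N\geq m+1$, then $\SL_N$ is $\emptyset$-rigid in degree $m$.
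\end{corollary}

\begin{proof}
Choose an odd integer $N'\geq\max(N,m+2)$. By \eqref{stability} and Suslin's theorem, the map
\[
H_{m+1}(\SL_{N'}(F),\Q/\Z)\to H_{m+1}(B\SL(F),\Q/\Z)
\]
is injective. So $\SL_{N'}$ satisfies both conditions of Proposition \ref{archimedean}. Its rigidity passes to $\SL_N$, because $H_m(\SL_N(k))\to H_m(\SL_{N'}(k))$ is injective.
\end{proof}

\subsection{Torsion (non-archimedean case)}

For a commutative ring $B$, let $E(B)$ be the stable elementary group. The space $BE(B)^+$ is an infinite loop space, naturally in $B$, with homotopy groups $K_j(B)$ for $j\geq2$. This gives a natural product on $H_*(E(B))$ and Hurewicz maps $h\colon K_j(B)\to H_j(E(B))$, whose kernels are torsion \cite{MM}. If $B$ is local, then $E(B)=\SL(B)$.

\begin{lemma}\label{henselian}
Let $R$ be a henselian local $\Q$-algebra with residue field $R_0$. For $j\geq2$, the group $J_j=\Ker(K_j(R)\to K_j(R_0))$ is uniquely divisible. The kernel of $H_*(\SL(R))\to H_*(\SL(R_0))$ is the ideal generated by the groups $h(J_j)$.
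\end{lemma}

\begin{proof}
The map $R\to R_0$ has a ring section: lift a transcendence basis over $\Q$ and apply Hensel's lemma. Hence $B\SL(R)^+\simeq B\SL(R_0)^+\times W$ as infinite loop spaces, where $W$ is simply connected with homotopy groups $J_j$.

By Gabber's rigidity theorem \cite{Gab}, $K_*(R;\Z/e)\cong K_*(R_0;\Z/e)$ for all $e\geq1$. So the $J_j$ are uniquely divisible. The reduced integral homology of $W$ is then a rational vector space, and by \cite{MM} it is spanned by products of Hurewicz images. The K\"unneth formula gives the result.
\end{proof}

\begin{proposition}\label{padic}
Let $F$ be $p$-adic and $N\geq m+1$. Suppose that the torsion subgroup of $K_j(k)/\bt_\Sigma$ has finite exponent for $2\leq j\leq m$. Then $\SL_N$ is $\Sigma$-rigid in degree $m$.
\end{proposition}

\begin{proof}
Let $e\geq1$ annihilate these torsion subgroups. Take $X=\Spec A$, $\eta\in H_m(\SL_N(A))$ and $t\in X(F)$. Let $\theta\in H_m(\SL(A\otimes_kA))$ be the difference of the two pullbacks of $\eta$ to $X\times X$. Let $R$ be the henselisation of $A\otimes_kA$ at the kernel of $(t,t)\colon A\otimes_kA\to F$, so that $R_0\subseteq F$.

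The two maps $A\to R_0$ coincide, so $\theta$ vanishes in $H_m(\SL(R_0))$. By Lemma \ref{henselian}, its image in $H_m(\SL(R))$ is a finite sum
\begin{equation}\label{sum}
\theta=\sum_s a_s\cdot h(e\lambda_s),\qquad \lambda_s\in J_{j_s},\quad 2\leq j_s\leq m .
\end{equation}
The ring $R$ is a filtered colimit of \'etale $(A\otimes_kA)$-algebras. For one of them, say $B$, the $\lambda_s$ come from $K_{j_s}(B)$, the $a_s$ come from $H_*(E(B))$, and \eqref{sum} holds in $H_m(\SL(B))$. The composite $B\to R_0\subseteq F$ is a point $\tilde t$ of $\Spec B$ above $(t,t)$, at which every $\lambda_s$ vanishes.

For $N'$ large, $h(\lambda_s)$ comes from a class in $H_{j_s}(\SL_{N'}(B))$ which vanishes at $\tilde t$. Apply Proposition \ref{rational} and \eqref{rformula} to this family. They show that $h(\lambda_s)_z$ is torsion for every $k$-point $z$ close to $\tilde t$. Then $(\lambda_s)_z$ is torsion in $K_{j_s}(k)$, and $e(\lambda_s)_z$ is $\Sigma$-torsion. By \eqref{sum}, $\theta_z$ is $\Sigma$-torsion.

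Every pair $(y,y')$ of $k$-points close enough to $(t,t)$ lifts to such a point $z$, and $\theta_z$ is the image of $\eta_y-\eta_{y'}$ in $H_m(\SL(k))$. We conclude by \eqref{stability}.
\end{proof}

\begin{lemma}\label{exponent}
The hypothesis of Proposition \ref{padic} holds if $p\in\Sigma$, and also if $m\leq3$.
\end{lemma}

\begin{proof}
Recall that $K_j(k)$ embeds in $K_j(F)$. Let $\mathbb F_q$ be the residue field of $F$. For $e$ prime to $p$, the $e$-torsion of $K_j(F)$ is a quotient of
\[
K_{j+1}(F;\Z/e)\cong K_{j+1}(\mathbb F_q;\Z/e)\oplus K_j(\mathbb F_q;\Z/e)
\]
(see \cite{Sus84} or \cite[Chapter VI]{Wei}). For $j\geq2$ the order of this group is bounded independently of $e$, since the positive-degree $K$-groups of $\mathbb F_q$ are finite. So the prime-to-$p$ torsion of $K_j(k)$ is finite.

The whole torsion subgroup of $K_2(F)$ is finite by Merkurjev's theorem \cite{Mer}. Finally, $k$ is a directed union of totally imaginary number fields $L$. The torsion subgroup of $K_3(L)$ is cyclic of order $w_2(L)=|H^0(L,\Q/\Z(2))|$ \cite[VI.5]{Wei}, and this number divides the finite number $w_2(F)$.
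\end{proof}

\subsection{The main theorem}

We can now apply Proposition \ref{formal}. Its hypothesis is provided by Propositions \ref{rational}, \ref{archimedean} and \ref{padic}, together with Corollary \ref{SLarch} and Lemma \ref{exponent}.

\begin{theorem}\label{main}
Let $F$ be a local field of characteristic zero, $k$ its subfield of algebraic numbers, $\G$ a simply connected semisimple $k$-group, and $n\geq1$. The group $\pi_n^\Sigma(\G(F))$ is discrete, and the inclusion $k\subseteq F$ induces an isomorphism
\[
H_{n+1}(\G(k))/\bt_\Sigma\ \cong\ \pi_n^\Sigma(\G(F)),
\]
in each of the following cases:
\begin{enumerate}
\item $\Sigma$ is the set of all primes;
\item $F$ is $\R$ or $\C$, and $\G=\SL_N$ with $N\geq n+2$;
\item $F$ is $p$-adic, $\G=\SL_N$ with $N\geq n+2$, and either $p\in\Sigma$ or $n\leq2$;
\item $F=\C$, and the Friedlander--Milnor conjecture holds for $\G(\C)$.
\end{enumerate}
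\end{theorem}

Whenever the conclusion holds with $\Sigma=\emptyset$, it gives a canonical decomposition
\begin{equation}\label{splitting}
\Ht_{n+1}(\G(F))=H_{n+1}(\G(k))\oplus\overline{\{0\}}
\end{equation}
into a countable discrete group and an indiscrete one.

\section{Examples}

\subsection{Semisimple groups}

Let $d_1,\dots,d_\ell$ be the degrees of the basic invariants of the Weyl group of $\G$. Then $H^*_\ct(\G(\C))$ is an exterior algebra on generators of degrees $2d_j-1$. Let $\Lambda$ be the exterior algebra with countably infinitely many generators in each of these degrees. Put $\Theta=H^*_\ct(\G(\R))$ if $F=\R$, so that $\Theta$ is the cohomology of the compact dual symmetric space. Put $\Theta=\R$ otherwise.

\begin{corollary}\label{ranks}
The rank of the torsion-free discrete group $\pi_n^\tf(\G(F))$ is the dimension of the part of degree $n+1$ of $\Theta\otimes\Lambda$.
\end{corollary}

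\begin{proof}
We must compute the dimension of $H_m(\G(k),\Q)$, which is at most countable. For $c\geq0$, let $G_c$ be $\G(\R)\times\G(\C)^c$ if $F=\R$, and $\G(\C)^c$ otherwise. The dimension in the statement is the supremum over $c$ of the numbers $\dim H^m_\ct(G_c)$.

Let $L\subseteq k$ be a number field over which $\G$ is defined, with $c$ complex places. Then $G_c$ is a direct factor of $\G(L\otimes\R)$. The homomorphism $\G(L)\to G_c$ extends to $\G(k)$, since complex embeddings extend. By Theorem \ref{BorelYang}, $H^m_\ct(G_c)$ therefore injects into $H^m(\G(k),\R)$. As $c$ can be made arbitrarily large, this gives the lower bound.

Now take $L'$ as in Lemma \ref{places}, with $c'$ complex places. The homomorphism $\G(L\otimes\R)\to\G(L'\otimes\R)$ factors through $G_{c'}$, which maps diagonally to the real places. By Theorem \ref{BorelYang}, the image of $H_m(\G(L),\Q)$ in $H_m(\G(L'),\Q)$ has dimension at most $\dim H^m_\ct(G_{c'})$. This gives the upper bound.
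\end{proof}

For $G=\SU(2)$, $\SL_2(\C)$ or $\SL_2(\Q_p)$, the group $\pi_n^\tf(G)$ has countably infinite rank if $n\equiv2\pmod3$, and is zero otherwise. In particular $\pi_5(\SU(2))$ has infinite rank. By contrast, the measurable cohomology of $\SU(2)$ with coefficients in the circle is $H^7(B\SU(2),\Z)=0$ in degree $6$ \cite{Wig}. For $\SL_2(\R)$ the rank is one if $n=1$, zero if $3$ divides $n$, and infinite in all other cases.

The group need not be linear.

\begin{corollary}
Let $G$ be a connected semisimple Lie group with finite centre. Then $\pi_n^\tf(G)$ is countable and discrete, and its rank is given by Corollary \ref{ranks} for a group $\G(\R)$ with the same Lie algebra.
\end{corollary}

\begin{proof}
A real semisimple Lie algebra has a rational form \cite{Bor63}, so a simply connected $\G$ with this Lie algebra exists. The groups $G$ and $\G(\R)$ have a common connected finite covering. A finite covering of connected Lie groups is a finite central extension, and it remains one after applying $(-)^\flat$. We thus obtain isomorphisms
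\[
H_m(G,\Q)\cong H_m(\G(\R),\Q),\qquad H_m(G^\flat,\Q)\cong H_m(\G(\R)^\flat,\Q),
\]
compatible with components and limits.

Transport the map $r$ of Proposition \ref{formal}, taken for the set of all primes, to a homomorphism $r'\colon H_m(G)\to H_m(\G(k),\Q)$. Its image spans the target. It satisfies \eqref{rconstant}, so it is continuous for the discrete topology and factors through $\pi_n^\tf(G)$.

Suppose that $r'(\xi)=0$. Transport the class $\zeta$ of \eqref{zeta} and clear denominators. This gives a class in $H_m(G^\flat)$ with almost all components torsion, whose limit is a non-zero multiple of $\xi$ modulo torsion. By Proposition \ref{criterion}, $\xi$ vanishes in $\pi_n^\tf(G)$. So $\pi_n^\tf(G)$ injects continuously into the discrete group $H_m(\G(k),\Q)$ and spans it.
\end{proof}

\subsection{Special linear groups}

For $N\geq3$ and every $F$, Theorem \ref{main} gives $\pi_1(\SL_N(F))\cong K_2(k)$. This is Moore's group: it is $\mu(F)$ if $F\neq\C$, and trivial if $F=\C$. In all degrees, for $N\geq n+2$,
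\[
\pi_n(\SL_N(\C))\cong H_{n+1}(\SL(\Qbar)),\qquad
\pi_n(\SL_N(\R))\cong H_{n+1}(\SL(\R\cap\Qbar)).
\]

For an algebraically closed field $L$ of characteristic zero, stabilisation induces an isomorphism from $H_3(\SL_2(L))$ to the indecomposable quotient $K_3^{\mathrm{ind}}(L)$ of $K_3(L)$ \cite{Sah}. Moreover $K_3^{\mathrm{ind}}(\Qbar)=K_3(\Qbar)\cong\Q/\Z\oplus\Q^{(\N)}$ \cite[Chapter VI]{Wei}. The \emph{rigidity conjecture} \cite{Sus86,Dup} predicts that $K_3(\Qbar)\to K_3^{\mathrm{ind}}(\C)$ is bijective.

\begin{corollary}
There is an isomorphism $\pi_2(\SL_2(\C))\cong K_3(\Qbar)$ of discrete groups. If $P$ is the canonical double presentation of $\SL_2(\C)$, the rigidity conjecture holds if and only if the subgroup
\[
[\Ker(p_0),\Ker(p_1)]\cdot[\Ker(p_0)\cap\Ker(p_1),P_2]
\]
is closed in $P_2$.
\end{corollary}

\begin{proof}
The map $H_3(\SL_2(\Qbar))\to H_3(\SL(\Qbar))$ is injective by the isomorphism just recalled. So Corollary \ref{SLarch} and Proposition \ref{formal} apply, and \eqref{splitting} becomes
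\[
K_3^{\mathrm{ind}}(\C)=K_3(\Qbar)\oplus\overline{\{0\}}.
\]
The second summand is $\overline{D(P)}/D(P)$, and $D(P)$ is the displayed subgroup.
\end{proof}

\subsection{Continuous cocycles}

Theorem \ref{bar} lets us restate the main result without Galois theory. It then describes what continuous cocycles with arbitrary Hausdorff coefficients can detect.

\begin{corollary}
Let $\G$, $F$, $n$ and $\Sigma$ be as in Theorem \ref{main}, and put $G=\G(F)$. For $Y$ in $\Ys_\Sigma$, the homomorphism $H_m(G)\to Y$ defined by any continuous cocycle $G^m\to Y$ factors through $r\colon H_m(G)\to H_m(\G(k))/\bt_\Sigma$. If $\Sigma=\emptyset$, there is a continuous cocycle with Hausdorff coefficients which maps $H_m(\G(k))$ isomorphically onto a discrete subgroup.
\end{corollary}

\begin{proof}
A continuous cocycle extends to a continuous homomorphism $\Z[G^m]\to Y$ vanishing on $B_m(G)$. By Theorem \ref{bar} it is continuous on $\Ht_m(G)$, so it factors through $\pi_n^\Sigma(G)$. For the second assertion, take the canonical map $G^m\to\Z[G^m]/\overline{B_m(G)}$.
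\end{proof}

Thus a single continuous $3$-cocycle on $\SL_2(\C)$ separates all the elements of $K_3(\Qbar)$. Its values determine the volumes of all the Galois conjugates of a class, although every automorphism of $\C$ other than the identity and complex conjugation is discontinuous.

\end{document}
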